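\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Local Rigidity of the Determinantal Range Characterizes Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

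\begin{document}
\maketitle

\begin{abstract}
The Marcus--de Oliveira conjecture asserts that for normal matrices $A,B$ and any direction $\omega$, the function $U\mapsto\Re(\omega\det(A+UBU^*))$ on the unitary group attains its maximum at a point where the summands commute. Huang recently proved this when the spectrum of $A$ lies on a circle or a line. His method gives a rigidity theorem for all local maximizers, and he asked whether it has an analogue for other real algebraic curves, such as conics. We show that local rigidity extends to no other curve: any four points that are not on a circle or a line admit an open set of partners $B$ with a nondegenerate, non-commuting local maximum. Rigidity also fails on an open set of spectra in every order $n\ge4$. Finally, we show that when $A$ and $-B$ have simple, disjoint spectra, a nondegenerate non-commuting local maximum cannot have the value zero.
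\end{abstract}

\section{Introduction}
Given $a,b\in\C^n$, put $A=\diag(a)$ and $B=\diag(b)$. The determinantal range of this pair is the set of values of
\[
D(U)=\det(A+UBU^*),\qquad U\in\U(n).
\]
When the summands commute, $D(U)$ is one of the products $z_\sigma=\prod_i(a_i+b_{\sigma(i)})$ with $\sigma\in S_n$. Marcus \cite{Mar} and de Oliveira \cite{dO} conjectured that $D(U)$ always lies in the convex hull of these products. Equivalently, for each complex $\omega$ of modulus one, the maximum of
\[
\Phi_\omega(U)=\Re(\omega D(U))
\]
should be attained at a commuting pair.

The natural way to attack this is to show that a non-commuting local maximizer can always be moved without loss. This paper concerns the local maximizers for which that is impossible.

\begin{definition}
A \emph{trap} for $(a,b,\omega)$ is a local maximizer $U$ of $\Phi_\omega$ such that
\begin{enumerate}[(i)]
\item $A$ does not commute with $UBU^*$,
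\item $D(U)\ne0$,
\item $D(U')=D(U)$ for all $U'$ near $U$ with $\Phi_\omega(U')=\Phi_\omega(U)$.
\end{enumerate}
\end{definition}

Let $\T$ be the group of diagonal unitary matrices. The function $D$ is constant on $\T U\T$. We call a local maximizer \emph{nondegenerate} if its Hessian is negative definite on a complement to the tangent space of $\T U\T$. Such a maximizer satisfies (iii).

A \emph{generalized circle} is a circle or a line. Huang \cite{Hua} proved the conjecture when $a$ lies on a generalized circle, together with the following local statement.

\begin{fact}[Local rigidity, {\cite[Theorem 4.1]{Hua}}]\label{huang}
If every $a_i$ is real and no $b_j$ is real, then there are no traps for any $\omega$.
\end{fact}

By a M\"obius transformation, the same holds when $a$ lies on any generalized circle that contains no $-b_j$. Huang's proof builds three commuting Hermitian pencils at each stationary point. Their common eigenlines give rotations that preserve $\Phi_\omega$. He asks whether the pencils have an analogue when $a$ lies on another real algebraic curve, for instance a conic \cite[Remark 2.8]{Hua}. We take an analogue to mean a construction that yields the conclusion of Fact \ref{huang}. Our main theorem is a converse to Fact \ref{huang}, and it answers the question in the negative for every other curve.

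\begin{theorem}\label{main}
Let $a\in\C^4$ have distinct entries. The following are equivalent.
\begin{enumerate}[(a)]
\item The entries of $a$ do not lie on a generalized circle.
\item The set of $(b,\omega)$ for which $(a,b,\omega)$ has a trap has nonempty interior.
\end{enumerate}
When they hold, the traps can be taken nondegenerate, with $0<\Phi_\omega(U)<\frac23\max_\sigma\Re(\omega z_\sigma)$.
\end{theorem}

\begin{corollary}\label{curves}
Let $\Gamma\subset\C$ be a real algebraic curve, or any nowhere dense set. Then $\Gamma$ is contained in a generalized circle if and only if there is no trap, in any order, with all $a_i\in\Gamma$ and with $(b,\omega)$ ranging over a nonempty open set. If $\Gamma$ is not contained in a generalized circle, there is a trap with no $-b_j$ in $\Gamma$.
\end{corollary}

Order four is the smallest possible, since three points always lie on a generalized circle. Traps occur in all larger orders as well.

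\begin{theorem}\label{alln}
For each $n\ge4$ there is a nonempty open set of $(a,b)\in\C^n\times\C^n$, each of which has a trap for some $\omega$. It contains pairs in which $a$ consists of $n$ distinct points of a nondegenerate conic.
\end{theorem}

At the level $\Phi_\omega=0$, a second order form of rigidity survives with no geometric assumption.

\begin{theorem}\label{zero}
Suppose that $a$ and $b$ each have distinct entries and that $a_i+b_j\ne0$ for all $i,j$. If $U$ is a nondegenerate local maximizer of $\Phi_\omega$ with $D(U)\neq0$ and $\Phi_\omega(U)=0$, then $A$ commutes with $UBU^*$.
\end{theorem}

The exact value zero matters here. Our nondegenerate traps can have $\Phi_\omega(U)/|D(U)|$ positive and arbitrarily small.

We neither prove nor refute the Marcus--de Oliveira conjecture. The traps we construct are local maximizers, and we make no claim that any of them is global.

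\subsection{Motivation}
After \cite{Hua}, one could hope to prove the full conjecture by extending the variational argument to larger and larger classes of spectra. Theorem \ref{main} shows that the local part of that argument already has its widest scope. On an open set of spectra, no analysis of derivatives of any order can force a local maximizer to commute, or can move it to a different value of the determinant. In particular, a genericity assumption does not help. The theorem also limits numerical tests of the conjecture, since gradient ascent on $\Phi_\omega$ has stable non-commuting limit points whose value is far below the optimum.

\subsection{Related work}

\paragraph{Known cases of the conjecture.}
Fiedler \cite{Fie} treated two Hermitian summands, and Bebiano, Merikoski and da Provid\^encia \cite{BMP} treated $n=3$. Drury \cite{Dru06} proved the conjecture when each spectrum lies on a circle. Shitov \cite{Shi} allowed one real spectrum and at most three nonreal eigenvalues in the other. Huang's theorem \cite{Hua} contains all of these. A preprint of Zheng \cite{Zhe} reports a proof for $n=4$, and Asiryan \cite{Asi} gives one for real normal matrices of that order.

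\paragraph{Variational obstructions.}
Mulero-Mart\'inez \cite{Mul} studies first order obstructions to the variational approach. Huang \cite[Remark 2.8]{Hua} exhibits a stationary point, for non-circular spectra, at which the first step of his construction fails. That example is the direct sum of a $2\times2$ block and a commuting pair. Its determinant sweeps out a segment inside the level set, so it is not a trap and does not decide whether rigidity holds.

\paragraph{Squared minors.}
Merikoski and Virtanen \cite{MV} related $D(U)$ to the squared minors of $U$, and we use their identity below. Drury \cite{Dru92} showed that for $n=4$ these squared minors need not be a mixture of those of permutation matrices. The function $\Xi$ in Section \ref{reduction} is the combination of minors that appears in Holden's description of this phenomenon; see \cite{Hol} and \cite[Section 3]{Asi}. We show that $\Xi$ is, up to a constant factor, the imaginary part of a determinant of the form $D$, and we exploit a degenerate stationary point of it.

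\subsection{Technical overview}
Section \ref{reduction} moves four given points to a symmetric position on the Riemann sphere and takes their antipodes as the spectrum of $-B$. The determinant then becomes an explicit quadratic function on $\SO(6)$, through the double covering $\SU(4)\to\SO(6)$.

Section \ref{four} studies that function near one permutation matrix in $\SO(6)$. There are nine directions transverse to the symmetries. The Hessian of $\Xi$ is negative in six of them and zero in the other three. The Hessian of the real part of the determinant is negative in those three, so tilting $\omega$ slightly creates a nondegenerate maximum.

Section \ref{higher} appends $n-4$ eigenvalues to the most symmetric example. A Schur complement reduces stability in the new directions to the positivity of one $4\times4$ Hermitian form. That form turns out to be singular, and we deform the example to make it definite.

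Section \ref{levelzero} rewrites $D$ in terms of the compression of a normal matrix to a hyperplane, and finds an explicit null direction for the Hessian at level zero.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\
\hline
$Z\circ U$&Entrywise product.\\
$F_Z(U)$&$\det(Z\circ U)/\det U$.\\
$Q_U(I,J)$&$|\det U[I,J]|^2$, with rows $I$ and columns $J$.\\
$0,1,2,3$&Row and column indices in order four.\\
$(r,s,u)$&A cyclic permutation of $(1,2,3)$; $r\pm1$ is read modulo $3$.\\
$[\psi]$&Skew-symmetric $3\times3$ matrix with $(u,s)$ entry $\psi_r$.\\
\hline
\end{tabular}
\end{center}

\section{Reduction to a function on \texorpdfstring{$\SO(6)$}{SO(6)}}\label{reduction}
We begin with the M\"obius invariance of the problem, which is used in \cite{Dru06,Hua}, in homogeneous form.

\begin{lemma}[Homogeneous coordinates]\label{homog}
Let $Z_{ij}=\gamma_i\beta_j$, where the $\gamma_i$ are row vectors and the $\beta_j$ are column vectors in $\C^2$. Suppose $g\in\mathrm{GL}_2(\C)$ satisfies
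\[
\gamma_ig=p_i\,(a_i,1),\qquad g^{-1}\beta_j=q_j\,(1,b_j)^T
\]
with nonzero $p_i,q_j$. Then $F_Z=\big(\prod_ip_iq_i\big)D$.
\end{lemma}
\begin{proof}
We have $Z_{ij}=p_i(a_i+b_j)q_j$, so $Z\circ U=\diag(p)(A+UBU^*)U\diag(q)$.
\end{proof}

A nonzero constant factor only rescales $\Phi_\omega$ and rotates $\omega$. Whether the summands commute depends only on their eigenspaces. Thus a M\"obius transformation applied to both $a$ and $-b$, with its pole away from both lists, takes traps to traps.

For a unit vector $x\in\R^3$, define
\[
M(x)=\begin{bmatrix}
1&x_1&x_2&x_3\\
x_1&1&ix_3&-ix_2\\
x_2&-ix_3&1&ix_1\\
x_3&ix_2&-ix_1&1
\end{bmatrix},
\qquad \kappa=x_1x_2x_3,\qquad \nu_r=1-x_r^2.
\]
Note that $\nu_1+\nu_2+\nu_3=2$, and that every $\nu_r$ is positive if $\kappa\ne0$.

\begin{lemma}[Normal form]\label{normal}
Let $a_0,\dots,a_3$ be points that do not lie on a generalized circle. There are a unit vector $x$ with $\kappa\ne0$, nonzero scalars $p_i$, and pairwise independent $\beta_j\in\C^2$ such that $M(x)_{ij}=p_i\,(a_i,1)\,\beta_j$.
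\end{lemma}
\begin{proof}
Let $P_0=I$ and let $P_1,P_2,P_3$ be the Pauli matrices, so that $P_rP_s=iP_u$. For $\xi\neq0$ put
\[
\alpha=(1,\xi)^T/\sqrt{1+|\xi|^2},\qquad\alpha_i=P_i\alpha.
\]
Then $\alpha_i^*\alpha_j=M(x)_{ij}$, where $x_r=\alpha^*P_r\alpha$. Explicitly,
\[
x=\frac{(2\Re\xi,\ 2\Im\xi,\ 1-|\xi|^2)}{1+|\xi|^2}.
\]
The vectors $\alpha_0,\dots,\alpha_3$ have slopes $\xi,1/\xi,-1/\xi,-\xi$, whose cross-ratio is $\big((\xi^2-1)/(\xi^2+1)\big)^2$. This expression takes every nonreal value. It is real when $\kappa=0$, since then $\xi^2\in\R$ or $|\xi|=1$.

The cross-ratio of the $a_i$ is nonreal. We can therefore choose $\xi$, with $\kappa\neq0$, so that the lines spanned by the rows $\alpha_i^*$ have that cross-ratio. Some $g\in\mathrm{GL}_2(\C)$ then satisfies $\alpha_i^*g=p_i(a_i,1)$. Take $\beta_j=g^{-1}\alpha_j$.
\end{proof}

Let $I_r=\{0,r\}$. For $U\in\U(4)$ and $r,t\in\{1,2,3\}$, set
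\begin{gather*}
X_{rt}=Q_U(I_r,I_t)+Q_U(I_r,I_t^c),\qquad
\Delta_r=Q_U(I_r,I_r)-Q_U(I_r,I_r^c),\\
\Xi=\frac13\sum_r(X_{r,r+1}-X_{r+1,r}).
\end{gather*}

\begin{lemma}[Determinant formula]\label{formula}
For every $U\in\U(4)$,
\begin{equation}\label{eqF}
F_{M(x)}(U)=\frac14\sum_r\nu_r^2(1-X_{su}-X_{us})+\frac12\sum_r\nu_s\nu_u\Delta_r-i\kappa\,\Xi.
\end{equation}
\end{lemma}
\begin{proof}
Write $M=M(x)$, $m_\sigma=\prod_iM_{i\sigma(i)}$ and $c_\sigma=\operatorname{sgn}(\sigma)\prod_iU_{i\sigma(i)}/\det U$. Then $F_M(U)=\sum_\sigma c_\sigma m_\sigma$ and $\sum_\sigma c_\sigma=1$. Jacobi's theorem on complementary minors gives the identity
\[
\sum_{\sigma(I)=J}c_\sigma=Q_U(I,J)
\]
of \cite{MV}. Both sides of \eqref{eqF} are thus the $c_\sigma$-weighted sums of their values at permutation matrices. It suffices to check those 24 values.

A permutation $\sigma$ permutes the three partitions $\{I_r,I_r^c\}$, and $(X_{rt})$ is the matrix of this induced permutation $\pi$. The data are as follows.
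\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\sigma$&$\pi$&$(\Delta_r,\Delta_s,\Delta_u)$&$m_\sigma$\\
\hline
identity&identity&$(1,1,1)$&$1$\\
$(0\,r)(s\,u)$&identity&$(1,-1,-1)$&$x_r^4$\\
$(0\,r),\ (s\,u)$&$(s\,u)$&$(1,0,0)$&$x_r^2$\\
$(0\,s\,r\,u),\ (0\,u\,r\,s)$&$(s\,u)$&$(-1,0,0)$&$-x_s^2x_u^2$\\
$(1\,2\,3),\ (0\,s\,r)$&$(1\,2\,3)$&$(0,0,0)$&$-i\kappa$\\
$(1\,3\,2),\ (0\,r\,s)$&$(1\,3\,2)$&$(0,0,0)$&$i\kappa$\\
\hline
\end{tabular}
\end{center}
In the first four rows $\Xi=0$, and the right side of \eqref{eqF} equals, respectively,
\[
\frac{(\nu_r+\nu_s+\nu_u)^2}4,\qquad
\frac{(\nu_r-\nu_s-\nu_u)^2}4,\qquad
\frac{(\nu_s+\nu_u)^2-\nu_r^2}4,\qquad
\frac{(\nu_s-\nu_u)^2-\nu_r^2}4.
\]
These agree with $m_\sigma$, because $\nu_s+\nu_u=1+x_r^2$, $\nu_s-\nu_u=x_u^2-x_s^2$ and $\nu_r=x_s^2+x_u^2$. In the last two rows $X_{su}+X_{us}=1$ for every $r$, and $\Xi$ equals $1$ and $-1$ respectively.
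\end{proof}

We now recall the classical covering $\SU(4)\to\SO(6)$. Consider the orthonormal basis
\[
E_r=\frac{e_0\wedge e_r+e_s\wedge e_u}{\sqrt2},\qquad
E_r'=\frac{i(e_0\wedge e_r-e_s\wedge e_u)}{\sqrt2}
\]
of $\bigwedge^2\C^4$, ordered as $E_1,E_2,E_3,E_1',E_2',E_3'$. For $U\in\SU(4)$, the matrix $R$ of $\bigwedge^2U$ in this basis is real, and $U\mapsto R$ is a covering of $\SO(6)$ with kernel $\pm I$. The diagonal matrices map onto the group $\SO(2)^3$ of rotations of the three planes $\spn(E_r,E_r')$. Every $F_Z$ is unchanged when $U$ is multiplied by a scalar. Hence $F_Z$ is a smooth function of $R$, invariant under $\SO(2)^3$ on both sides.

Let $R_{rt}$ be the $2\times2$ block of $R$ whose rows belong to the $r$th plane and whose columns belong to the $t$th plane. In the bases $(e_0\wedge e_r,\,e_s\wedge e_u)$ of these planes, it takes the form $\left[\begin{smallmatrix}p&q\\ \bar q&\bar p\end{smallmatrix}\right]$ with $|p|^2=Q_U(I_r,I_t)$ and $|q|^2=Q_U(I_r,I_t^c)$. Therefore
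\begin{equation}\label{blocks}
X_{rt}=\tfrac12\|R_{rt}\|_F^2,\qquad \Delta_r=\det R_{rr}.
\end{equation}

\section{Traps in order four}\label{four}
Let $C\in\SO(3)$ be the cyclic permutation matrix with $C_{r,r+1}=1$. We will find a trap near $I\oplus C\in\SO(6)$. For $w\in\R^3$, let $Y(w)$ rotate the plane $\spn(E_r,E_{r+1}')$ through the angle $w_r$, for each $r$. These three planes are mutually orthogonal. For small $\psi,\eta,w\in\R^3$, put
\[
R(\psi,\eta,w)=Y(w)\,\big(e^{[\psi]}\oplus Ce^{[\eta]}\big).
\]

\begin{lemma}[Transverse coordinates]\label{chart}
The map $(T_1,T_2,\psi,\eta,w)\mapsto T_1R(\psi,\eta,w)T_2$, with $T_1,T_2\in\SO(2)^3$, is a local diffeomorphism to $\SO(6)$ at $(I,I,0,0,0)$. In these coordinates, $X_{rt}$ and $\Delta_r$ are even functions of $w$.
\end{lemma}
\begin{proof}
Translate the derivatives to the identity by multiplying on the right by $(I\oplus C)^{-1}$. The variables $\psi,\eta$ give $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. The variables $T_1$, $T_2$ and $w$ give the infinitesimal rotations of the planes $\spn(E_r,E_r')$, $\spn(E_r,E'_{r-1})$ and $\spn(E_r,E'_{r+1})$ respectively. Together these form a basis of $\mathfrak{so}(6)$.

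Conjugation by $I\oplus(-I)$ replaces $w$ with $-w$. It conjugates every block $R_{rt}$ by $\diag(1,-1)$, so it preserves the quantities in \eqref{blocks}.
\end{proof}

\begin{proposition}\label{trap4}
Suppose $\kappa\ne0$, and for $\eps\ge0$ let
\[
H_\eps=\Re\big((\eps+i\operatorname{sgn}\kappa)F_{M(x)}\big)=|\kappa|\,\Xi+\eps\Re F_{M(x)},
\]
regarded as a function of $(\psi,\eta,w)$. For all sufficiently small $\eps>0$, it has a stationary point $(0,\eta_\eps,0)$ with negative definite Hessian. Here $\eta_\eps=O(\eps)$ is the unique stationary point of $H_\eps(0,\cdot,0)$ near $0$.
\end{proposition}
\begin{proof}
First take $w=0$, and write $S=e^{[\psi]}$ and $S'=Ce^{[\eta]}$. By \eqref{blocks},
\[
X_{rt}=\tfrac12\big(S_{rt}^2+S_{rt}'^{\,2}\big),\qquad\Delta_r=S_{rr}S'_{rr}.
\]
The entries of $S$ satisfy
\begin{equation}\label{entries}
S_{rr}=1-\tfrac12(\psi_s^2+\psi_u^2)+O(|\psi|^3),\qquad S_{us}=\psi_r+O(|\psi|^2),\qquad S_{su}=-\psi_r+O(|\psi|^2).
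\end{equation}
In particular $S_{su}^2-S_{us}^2=O(|\psi|^3)$, so $S$ contributes nothing to $\Xi$ up to second order. Substituting in \eqref{eqF} gives, for each fixed $\eta$,
\begin{equation}\label{psi}
H_\eps(\psi,\eta,0)=H_\eps(0,\eta,0)-\frac\eps4\sum_r\nu_r\big(\nu_r+\nu_uS'_{ss}+\nu_sS'_{uu}\big)\psi_r^2+O(|\psi|^3).
\end{equation}

Next, $S'_{rt}=(e^{[\eta]})_{r+1,t}$. Applying \eqref{entries} to $e^{[\eta]}$, we get $S'_{rr}=O(|\eta|)$ and
\[
\sum_rS_{r,r+1}'^{\,2}=3-2|\eta|^2+O(|\eta|^3),\qquad\sum_rS_{r+1,r}'^{\,2}=|\eta|^2+O(|\eta|^3).
\]
Hence
\begin{equation}\label{eta}
H_0(0,\eta,0)=\tfrac12|\kappa|\,(1-|\eta|^2)+O(|\eta|^3).
\end{equation}

Finally, $R=R(0,0,w)$ acts by
\[
RE_r=\cos w_r\,E_r+\sin w_r\,E'_{r+1},\qquad RE'_{r+2}=\cos w_r\,E'_{r+1}-\sin w_r\,E_r.
\]
Off the diagonal of $(X_{rt})$, these two columns contribute $\frac12\cos^2w_r$ to $X_{r+1,r+2}$, and $\frac12\sin^2w_r$ to each of $X_{r+1,r}$ and $X_{r,r-1}$. Hence
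\begin{equation}\label{w}
H_0(0,0,w)=\tfrac12|\kappa|\Big(1-\sum_r\sin^2w_r\Big).
\end{equation}

By \eqref{eta} and the implicit function theorem, $H_\eps(0,\cdot,0)$ has a unique stationary point $\eta_\eps=O(\eps)$ near $0$. At every point $(0,\eta,0)$, the gradient in $\psi$ vanishes by \eqref{psi}, and the gradient in $w$ vanishes by evenness. So $(0,\eta_\eps,0)$ is stationary, and the mixed derivatives in $(\psi,\eta)$ and in $(w,\eta)$ vanish there. The mixed derivatives in $(\psi,w)$ vanish by evenness.

The Hessian is therefore block diagonal. By \eqref{psi}, \eqref{eta} and \eqref{w}, its blocks in $\psi$, $\eta$ and $w$ are
\[
-\frac\eps2\diag(\nu_1^2,\nu_2^2,\nu_3^2)+O(\eps^2),\qquad-|\kappa|I+O(\eps),\qquad-|\kappa|I+O(\eps).
\]
All three are negative definite for small $\eps>0$.
\end{proof}

At $I\oplus C$ we have $X_{r,r+1}=\frac12$, $X_{r+1,r}=0$ and $\Delta_r=0$. As $\eps\to0$, the value of $F_{M(x)}$ at the maximizer therefore tends to
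\begin{equation}\label{value}
\frac18\sum_r\nu_r^2-\frac{i\kappa}2,
\end{equation}
and the value of $H_\eps$ tends to $|\kappa|/2$. The real part of \eqref{value} is at least $1/6$. So the limiting ratio of $H_\eps$ to $|F_{M(x)}|$ lies in $(0,3|\kappa|]$, which justifies the remark after Theorem \ref{zero}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $a$ lies on a generalized circle $\Gamma$. Any nonempty open set of $(b,\omega)$ contains a point with no $-b_j$ on $\Gamma$. Map $\Gamma$ to the extended real line by a M\"obius transformation whose pole is not an entry of $a$. Lemma \ref{homog} and Fact \ref{huang} show that there is no trap. Thus (b) implies (a).

Now assume (a). Take $x,p_i,\beta_j$ from Lemma \ref{normal}, and fix a small $\eps>0$ in Proposition \ref{trap4}. At the resulting maximizer, $F_{M(x)}\ne0$ by \eqref{value}. Also $X_{12}$ is close to $\frac12$, so the maximizer is not a monomial matrix. The value of $H_\eps$ there is close to $|\kappa|/2$, while one of the $3$-cycles has $H_\eps=|\kappa|$.

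Every $F_Z$ depends only on the coordinates $(\psi,\eta,w)$ of Lemma \ref{chart}. By the implicit function theorem, the nondegenerate maximum and the properties just listed persist under small changes of the direction and of the vectors $\beta_j$. After such a change, we may assume $\beta_j=q_j(1,b_j)^T$ with $q_j\ne0$, and the $b_j$ are distinct. Lemma \ref{homog} now gives a nondegenerate local maximizer of $\Phi_\omega$ for an open set of $(b,\omega)$, with the stated bounds on its value. Since both spectra are simple and the maximizer is not monomial, the summands do not commute.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
If $\Gamma$ lies in a generalized circle, the first paragraph of the preceding proof applies in every order. Otherwise, choose three points of $\Gamma$, and a fourth point of $\Gamma$ off the generalized circle through them. Theorem \ref{main} gives an open set of $(b,\omega)$ with traps. Since $\Gamma$ is nowhere dense, this set contains a point with no $-b_j$ in $\Gamma$.
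\end{proof}

\section{Traps in every order}\label{higher}
This section enlarges the example with $x=(1,1,1)/\sqrt3$. We first place it in a family where everything can be computed. Let $\zeta=e^{2\pi i/3}$ and $\Omega=\diag(0,\zeta,\zeta^2,1)$. For $\rho\in\C$, define $Z(\rho)_{ij}=1-\rho\,\overline{\Omega_{ii}}\,\Omega_{jj}$. Then
\[
F_\rho(U):=F_{Z(\rho)}(U)=\det(I-KL),\qquad\text{where } K=\rho\Omega^*,\quad L=U\Omega U^*.
\]
Since $1+2\zeta=i\sqrt3$, dividing the last three rows and the last three columns of $Z(-2)$ by $\sqrt3$ produces $M(x)$. So $F_{-2}=27F_{M(x)}$. When $F_\rho(U)\neq0$, put
\[
\Lambda^\pm=(I-KL)^{-1}\pm(I-LK)^{-1},\qquad d=\omega F_\rho(U)/|F_\rho(U)|.
\]
For skew-Hermitian $X$, the logarithmic derivative of $F_\rho(e^{tX}U)$ at $t=0$ is $\tr(X\Lambda^-)$. Thus $U$ is stationary for $\Re(\omega F_\rho)$ exactly when $d\Lambda^-$ is Hermitian. The matrix $\Lambda^+$ will govern the new directions.

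\begin{lemma}[An extendable maximum]\label{extendable}
There are $\rho\ne0$, a direction $\omega$, and a non-monomial nondegenerate local maximizer $V$ of $\Re(\omega F_\rho)$, such that $F_\rho(V)\ne0$ and the Hermitian part of $d\Lambda^+$ is positive definite.
\end{lemma}
\begin{proof}
Let $f_k=(0,\zeta^k,\zeta^{2k},1)^T/\sqrt3$ for $k\in\mathbb Z/3$, so that $\Omega f_k=f_{k+1}$ and $\Omega e_0=0$. For real $\theta$ and $|\mu|=1$, define a unitary matrix $V(\theta,\mu)$ by
\[
e_0\mapsto\cos\theta\,e_0+\sin\theta\,f_0,\qquad
f_0\mapsto g:=\cos\theta\,f_0-\sin\theta\,e_0,\qquad
f_1\mapsto\mu f_1,\qquad f_2\mapsto\bar\mu f_2.
\]
Assume $\rho\cos\theta\sin\theta\ne0$, and put
\[
t_1=\rho\mu\cos\theta,\qquad t_2=\rho\bar\mu^2.
\]
At $U=V(\theta,\mu)$ we have $K=\rho(f_0f_1^*+f_1f_2^*+f_2f_0^*)$ and $L=\mu f_1g^*+\bar\mu^2f_2f_1^*+\mu gf_2^*$. Thus
\[
KL=\rho\mu f_0g^*+t_2f_1f_1^*+t_1f_2f_2^*,\qquad LK=\rho\mu gf_0^*+t_1f_1f_1^*+t_2f_2f_2^*,
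\]
and $F_\rho=(1-t_1)^2(1-t_2)$. When this is nonzero, let $\lambda_k=t_k/(1-t_k)$. Then
\begin{align*}
\Lambda^-&=\frac{\lambda_1}{\cos\theta}(f_0g^*-gf_0^*)+(\lambda_2-\lambda_1)(f_1f_1^*-f_2f_2^*),\\
\Lambda^+&=2I+\frac{\lambda_1}{\cos\theta}(f_0g^*+gf_0^*)+(\lambda_1+\lambda_2)(f_1f_1^*+f_2f_2^*).
\end{align*}
So $V(\theta,\mu)$ is stationary on $\U(4)$ if and only if
\begin{equation}\label{stat}
\Re(d\lambda_1)=0\quad\text{and}\quad\Im\big(d(\lambda_2-\lambda_1)\big)=0.
\end{equation}
In that case the Hermitian part of $d\Lambda^+$ has the two eigenvalues
\begin{equation}\label{eigs}
2\Re d\quad\text{and}\quad\Re\big(d(2+\lambda_1+\lambda_2)\big),
\end{equation}
with eigenspaces $\spn(e_0,f_0)$ and $\spn(f_1,f_2)$.

We next locate the maximizer of Proposition \ref{trap4} in this family. Since the $\nu_r$ are equal, $H_\eps(0,\cdot,0)$ is invariant under $\eta\mapsto C\eta$. By uniqueness, $\eta_\eps$ is a multiple of $(1,1,1)$. Hence $Ce^{[\eta_\eps]}$ is a rotation about that axis, through an angle close to $\pm2\pi/3$.

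Identify $e_0,\dots,e_3$ with the quaternions $1,\mathbf i,\mathbf j,\mathbf k$. Then $V(\theta,e^{i\theta})$ is the real matrix of right multiplication by $\cos\theta+\sin\theta\,(\mathbf i+\mathbf j+\mathbf k)/\sqrt3$. Viewed as skew-symmetric matrices, $E_r$ and $E_r'$ are fixed multiples of left and right multiplication by $e_r$. So $V(\theta,e^{i\theta})$ fixes each $E_r$, and rotates the span of the $E'_r$ about $(1,1,1)$ through $\pm2\theta$. The maximizer can thus be taken to be $V(\theta,e^{i\theta})$ with $\theta$ close to $\pm\pi/3$.

At this point $\rho=-2$, the equations \eqref{stat} hold, and $\Re d>0$ because $H_\eps>0$. Moreover $\mu=e^{i\theta}$ gives
\[
\lambda_1=-\frac{1+\mu^2}{2+\mu^2},\qquad\lambda_2=-\frac2{2+\mu^2},\qquad\text{so that}\qquad 2+\lambda_1+\lambda_2=-\lambda_1.
\]
The second eigenvalue in \eqref{eigs} is therefore zero.

Now keep $d$ and $\lambda_1$ fixed, and replace $\lambda_2$ by $\lambda_2+\tau\bar d$ for a small $\tau>0$. The equations
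\[
\mu^3\cos\theta=t_1/t_2,\qquad\rho=t_2\mu^2,\qquad\omega=d\,|F_\rho|/F_\rho
\]
determine nearby values of $\theta,\mu,\rho,\omega$ that realize the new data, since $0<\cos\theta<1$. Conditions \eqref{stat} still hold, so the new $V(\theta,\mu)$ is stationary. Its Hessian in the coordinates $(\psi,\eta,w)$ is negative definite by continuity, and it is still not monomial. The eigenvalues \eqref{eigs} are now $2\Re d$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Take $\rho,\omega,V$ from Lemma \ref{extendable} and let $m=n-4\ge0$. Put $J=I_4\oplus0_m$ and $\widetilde\Omega=\Omega\oplus I_m$. Define an $n\times n$ matrix $\widetilde Z$ of rank two by
\[
\widetilde Z\circ\widetilde U=J\widetilde UJ-\rho\,\widetilde\Omega^*\widetilde U\widetilde\Omega.
\]
The function $F_{\widetilde Z}$ is invariant on both sides under the group $\mathcal G=\T\oplus\U(m)$, where $\T$ has order four. Up to this symmetry, every unitary matrix near $V\oplus I_m$ has the form
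\[
\widetilde U=\exp\begin{bmatrix}0&W\\-W^*&0\end{bmatrix}(U\oplus I_m),
\]
with $U$ near $V$ and $W\in\C^{4\times m}$ small. Up to $O(\|W\|^3)$,
\[
(\widetilde Z\circ\widetilde U)(U^*\oplus I_m)=\begin{bmatrix}
I-KL-\frac12WW^*+\frac12KWW^*L&-KW\\[2pt]
\rho W^*L&-\rho(I-\frac12W^*W)
\end{bmatrix}.
\]
To the same accuracy, the Schur complement of the lower right block is $I-KL-\frac12(WW^*+KWW^*L)$. Using $I+L(I-KL)^{-1}K=(I-LK)^{-1}$, we obtain
\[
F_{\widetilde Z}(\widetilde U)=(-\rho)^mF_\rho(U)\Big(1-\tfrac12\tr(W^*\Lambda^+W)+O(\|W\|^3)\Big).
\]
By Lemma \ref{extendable} and continuity in $U$, there is $c>0$ such that
\[
\Re\big(\omega(-\rho)^{-m}F_{\widetilde Z}(\widetilde U)\big)\le\Re(\omega F_\rho(U))-c\|W\|_F^2
\]
near $V\oplus I_m$. So on some neighborhood of the compact set $\mathcal O=\mathcal G(V\oplus I_m)\mathcal G$, the left side attains its maximum exactly on $\mathcal O$.

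We have $\widetilde Z_{ij}=\gamma_i\beta_j$ with $\gamma_i=(J_{ii},-\rho\overline{\widetilde\Omega_{ii}})$ and $\beta_j=(J_{jj},\widetilde\Omega_{jj})^T$. Apply Lemma \ref{homog} with a generic $g$. This gives lists $a^\circ,b^\circ$ and a direction $\omega^\circ$ for which $\Phi_{\omega^\circ}$ is a positive multiple of the function above. Each list has four simple entries, and a fifth value repeated $m$ times. Since $V$ is not monomial, the summands do not commute on $\mathcal O$.

Choose a compact neighborhood $\mathcal N$ of $\mathcal O$ on which $D\ne0$, the summands do not commute, and $\Phi_{\omega^\circ}$ is maximal only on $\mathcal O$. For all $(a,b,\omega)$ near $(a^\circ,b^\circ,\omega^\circ)$, the first two properties persist, and every maximizer of $\Phi_\omega$ on $\mathcal N$ is an interior point. Fix such $a,b$. The boundary of the planar convex set $\operatorname{conv}D(\mathcal N)$ contains at most countably many maximal segments. So for all but countably many $\omega$, the maximizers on $\mathcal N$ share one value of $D$. For such $\omega$ near $\omega^\circ$, each of these maximizers is a trap.

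Finally, for generic $g$, no three of the at most five distinct values in $a^\circ$ are collinear. They therefore lie on a nondegenerate conic. Moving the repeated entries slightly along this conic makes them distinct.
\end{proof}

\section{Level zero}\label{levelzero}
We prove Theorem \ref{zero} by finding a direction, not tangent to $\T U\T$, in which the second derivative of $\Phi_\omega$ vanishes. The direction comes from the following consequence of normality.

\begin{lemma}\label{null}
Let $N=\left[\begin{smallmatrix}\beta&y^*\\x&N_1\end{smallmatrix}\right]\in\C^{n\times n}$ and $P\in\C^{(n-1)\times(n-1)}$ be normal, and put $S=P-N_1$. Suppose that $h$ satisfies $Sh=x$, $S^*h=y$ and $y^*h=-\beta$. Then $SP^*h=S^*Ph$.
\end{lemma}
\begin{proof}
Comparing blocks in $N^*N=NN^*$ gives
\[
N_1^*x-N_1y=\bar\beta x-\beta y,\qquad N_1^*N_1-N_1N_1^*=xx^*-yy^*.
\]
We also have $Ph=x+N_1h$, $P^*h=y+N_1^*h$ and $h^*x=h^*Sh=y^*h=-\beta$. Since $PP^*=P^*P$,
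\[
SP^*h-S^*Ph=N_1^*Ph-N_1P^*h=(\bar\beta x-\beta y)+(xx^*-yy^*)h=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Suppose the summands do not commute. Then some coordinate vector is not an eigenvector of $UBU^*$. We may assume it is the first one, $e$, with eigenvalue $a_1$ for $A$. Put
\[
P=\diag\Big(\frac1{a_k-a_1}\Big)_{k\ge2},\qquad N=-(a_1+UBU^*)^{-1}=\begin{bmatrix}\beta&y^*\\x&N_1\end{bmatrix}.
\]
Then $N$ is normal and $x\ne0$. The factorization $A+UBU^*=\big(I-(A-a_1)N\big)(a_1+UBU^*)$ gives
\[
D(U)=\prod_j(a_1+b_j)\prod_{k\ge2}(a_k-a_1)\cdot\det S,\qquad S=P-N_1.
\]
Let $G=S^{-1}$. The diagonal entries of $G$ are constant on $\T U\T$. Subtracting the same scalar from $P$ and from $N$ leaves $S$ unchanged, so we may arrange that $\beta+y^*Gx=0$ at the given $U$.

For $v\perp e$ and $t\in\C$, replace $U$ by $\exp(\bar tve^*-tev^*)U$. This changes $N_1$ to
\begin{equation}\label{compress}
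N_1+txv^*+\bar tvy^*+|t|^2\big(\beta vv^*-\tfrac12(N_1vv^*+vv^*N_1)\big)+O(|t|^3).
\end{equation}
Expanding the determinant and using $\beta+y^*Gx=0$, we find that $D$ is multiplied by
\begin{equation}\label{ratio}
1-t\,v^*Gx-\bar t\,y^*Gv+|t|^2\Big(\tfrac12v^*(N_1G+GN_1)v+(v^*Gx)(y^*Gv)\Big)+O(|t|^3).
\end{equation}
Since $\omega D(U)$ is purely imaginary and nonzero, $\Phi_\omega$ is a nonzero multiple of the imaginary part of \eqref{ratio}. Stationarity for all $t$ and $v$ means that $Gx=G^*y$. Call this nonzero vector $h$.

Lemma \ref{null} applies, and we take $v=SP^*h=S^*Ph$. Then $Gv=P^*h$ and $G^*v=Ph$, so
\[
v^*PGv=v^*PP^*h\quad\text{and}\quad v^*GPv=h^*P^*Pv
\]
are complex conjugates. Also $N_1G+GN_1=PG+GP-2I$ and $(v^*Gx)(y^*Gv)=|v^*h|^2$. The coefficient of $|t|^2$ in \eqref{ratio} is therefore real, and the second derivative of $\Phi_\omega$ in this direction is zero.

By nondegeneracy, this direction is tangent to $\T U\T$. So the diagonal of $G$ has derivative zero along it. For real $t$, \eqref{compress} shows that the derivative of $G$ is
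\[
G(xv^*+vy^*)G=hh^*P^*+P^*hh^*,
\]
whose $k$th diagonal entry is $2\overline{P_{kk}}|h_k|^2$. Hence $Ph=0$, and then
\[
N(e+h)=(\beta+y^*h)e+(x+N_1h)=Ph=0.
\]
Thus $P$ and $N$ have a common eigenvalue. Undoing the shift, $1/(a_k-a_1)=-1/(a_1+b_j)$ for some $k,j$. This says $a_k+b_j=0$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{BMP87}

\bibitem[Asi26]{Asi}
V.~Asiryan. A proof of the Marcus--de Oliveira conjecture for real normal matrices of order four. arXiv:2612.28466, 2026.

\bibitem[BMP87]{BMP}
N.~Bebiano, J.~K. Merikoski, and J.~da Provid\^encia. On a conjecture of G.~N. de Oliveira on determinants. \emph{Linear Multilinear Algebra}, 20:167--170, 1987.

\bibitem[dO82]{dO}
G.~N. de Oliveira. Normal matrices (research problem). \emph{Linear Multilinear Algebra}, 12:153--154, 1982.

\bibitem[Dru92]{Dru92}
S.~W. Drury. A counterexample to a question of Merikoski and Virtanen on the compounds of unitary matrices. \emph{Linear Algebra Appl.}, 168:251--257, 1992.

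\bibitem[Dru06]{Dru06}
S.~W. Drury. Essentially Hermitian matrices revisited. \emph{Electron. J. Linear Algebra}, 15:285--296, 2006.

\bibitem[Fie71]{Fie}
M.~Fiedler. Bounds for the determinant of the sum of Hermitian matrices. \emph{Proc. Amer. Math. Soc.}, 30:27--31, 1971.

\bibitem[Hol26]{Hol}
S.~Holden. MI-05: A fourteen-term identity and a sharp orthogonal obstruction bound. OpenProblemsInNLA working report, September 2026.

\bibitem[Hua26]{Hua}
H.~Huang. The Marcus--de Oliveira conjecture for one spectrum on a circle or a line. arXiv:2612.30246, 2026.

\bibitem[Mar73]{Mar}
M.~Marcus. Derivations, Pl\"ucker relations, and the numerical range. \emph{Indiana Univ. Math. J.}, 22:1137--1149, 1973.

\bibitem[MV89]{MV}
J.~K. Merikoski and A.~Virtanen. Some notes on de Oliveira's determinantal conjecture. \emph{Linear Algebra Appl.}, 121:345--352, 1989.

\bibitem[Mul26]{Mul}
Mulero-Mart\'inez. A variational framework for determinantal inequalities of normal matrices: Successes and obstructions. \emph{Linear Algebra Appl.}, 740:19--38, 2026.

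\bibitem[Shi25]{Shi}
Ya.~N. Shitov. A further sufficient condition for the determinantal conjecture. \emph{Izv. Math.}, 89:862--869, 2025.

\bibitem[Zhe26]{Zhe}
D.~Zheng. The Marcus--de Oliveira conjecture for $n=4$. Preprint, October 2026.

\end{thebibliography}

\end{document}
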